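\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\spec{\operatorname{supp}\widehat}
\def\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The sharp exponent for inertial manifolds]{The sharp dissipation exponent for inertial manifolds of the 3D hyperviscous Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Navier--Stokes equations with dissipation $(-\Delta)^\beta$, $\beta\ge1$, on the three-dimensional torus have an inertial manifold for every smooth bounded time-dependent force if and only if $\beta\ge3/2$. For every smaller $\beta$ we construct two bounded solutions which merge faster than any exponential. The same threshold decides whether normally hyperbolic inertial manifolds can have a dimension common to a bounded set of steady forces. The counterexamples rest on a new result about lattice points in spherical shells, proved by the large sieve.
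\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An inertial manifold (IM) of a dissipative PDE is an invariant Lipschitz graph over finitely many Fourier modes which contains the attractor and attracts all trajectories exponentially. It reduces the long-time dynamics to a system of ODEs with Lipschitz right-hand side. The classical construction of Foias, Sell and Temam \cite{FST} needs large gaps in the spectrum of the linear part. Mallet-Paret and Sell \cite{MS} found a substitute, spatial averaging, which uses the sparseness of lattice points in suitable spherical shells. When neither is available the reduction can fail: the abstract parabolic equation of Eden, Kalantarov and Zelik \cite{EKZ} has two trajectories on the attractor which approach each other super-exponentially. See \cite{Zel} for a survey.

The Navier--Stokes equations have always been the main target of this theory. On the two-dimensional sphere an IM was recently constructed in \cite{IKX}. On tori, the usual way to measure how far the theory reaches is to strengthen the dissipation:
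\begin{equation}\label{NS}
\Dt u+\nu(-\Delta)^\beta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad x\in\T^3:=(\R/2\pi\Z)^3.
\end{equation}
This problem is globally well posed for $\beta\ge5/4$, see \cite{Lio}, while the spectral gap condition requires $\beta>3/2$. Gal and Guo \cite{GG} reached the endpoint $\beta=3/2$ by spatial averaging, using a cut-off due to Kostianko \cite{Kos}. See also \cite{KLSZ}, and \cite{WZM} for time-dependent forces.

In two dimensions the exponent $3/2$ is not optimal. Guo \cite{Guo} lowered it to any $\beta>17/12$ by finding annuli of polynomial width in which lattice points are sparse. It has remained open whether the three-dimensional theory extends to any part of the range $5/4\le\beta<3/2$. The preprint \cite{LS} announces such an extension; we comment on it in Section \ref{s5}. The corresponding lattice point problem was studied by Guo and Ilyin \cite{GI}, whose bounds leave room for sparse shells $x\le|k|^2\le x+x^s$ with any $s<1/8$.

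We prove that in three dimensions the exponent $3/2$ cannot be lowered. Let $\mathcal F$ be the space of solenoidal, spatially mean-free vector fields on $\R\times\T^3$ with bounded derivatives of all orders in $(t,x)$. Let $P_n$ be the projector onto the Fourier modes with $|k|^2\le n$.

\begin{theorem}\label{T1}
Let $\nu>0$.

{\rm(a)} If $\beta\ge3/2$, then \eqref{NS} has an IM for every $f\in\mathcal F$.

{\rm(b)} If $1\le\beta<3/2$, there are a force $f\in\mathcal F$ and two solutions $u_\pm\in\mathcal F$ of \eqref{NS} such that $u_+(t)\ne u_-(t)$ for all $t$ and
\begin{equation}\label{super}
\lim_{t\to+\infty}\frac1t\log\|u_+(t)-u_-(t)\|_{L^2}=-\infty.
\end{equation}
Moreover, for every $n$ there is a time $t$ with $P_nu_+(t)=P_nu_-(t)$. In particular, \eqref{NS} has no IM. The force is independent of time for $t\le0$ and tends to zero with all derivatives as $t\to+\infty$.
\end{theorem}

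For steady forces, the known constructions give a normally hyperbolic IM whose dimension depends only on the size of the force. This statement has the same threshold. Recall that an $N$-dimensional normally hyperbolic IM forces every equilibrium to have a \emph{gap at $N$}: a vertical line separates the first $N$ eigenvalues of the linearization from the others, see \cite{MSS,Rom} and Definition \ref{Dgap}.

\begin{theorem}\label{T2}
Let $\nu>0$.

{\rm(a)} If $\beta\ge3/2$, then for every set of steady forces bounded in $C^\infty$ there are infinitely many $N$ such that all corresponding equilibria have a gap at $N$.

{\rm(b)} If $1\le\beta<3/2$, there are steady forces $f_N=h_N\cos(m^{(N)}\cdot x)$, $N\ge1$, tending to zero in $C^\infty$, such that equation \eqref{NS} with $f=f_N$ has an equilibrium without a gap at $N$. Hence it has no $N$-dimensional normally hyperbolic IM.
\end{theorem}

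The new statements are the parts (b). The parts (a) are essentially known from the papers cited above. We include a short proof so that both sides of the threshold are established in the same setting. Theorem \ref{T2}(b) uses a different force for each $N$; we do not construct a single steady force without an IM.

The reason for the difference between two and three dimensions is arithmetic.

\begin{theorem}\label{T3}
For every $\eb>0$ and all sufficiently large $x$ there are $k,m\in\Z^3$ such that
\[
k\cdot m=0,\qquad x-x^\eb<|k|^2\le x,\qquad 0<|m|^2\le x^\eb .
\]
\end{theorem}

A shear flow with wave vector $m$ couples the modes $k$ and $k\pm m$ with strength proportional to $|k|\approx x^{1/2}$. Their decay rates differ only by $x^{\beta-1+o(1)}$. So for $\beta<3/2$ a shear which is small in $C^\infty$ can carry a perturbation across \emph{any} prescribed place in the spectrum.

The scheme of moving Fourier mass along lattice lines by shear flows, waiting, and removing errors by a small control is due to Rowan \cite{Row}. He obtained super-exponential decay of a passive scalar with ordinary diffusion, using a Lipschitz flow on $\T^3$ and a flow smooth in space on $\T^4$. Here we need flows on $\T^3$ which are smooth in space and time, for all $\beta<3/2$, and we must control a vector equation with pressure and stretching.

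Section \ref{s2} fixes the setting. Section \ref{s3} treats $\beta\ge3/2$, and Section \ref{s4} contains the counterexamples. Some consequences and the remaining question are discussed in Section \ref{s5}. Theorem \ref{T3} is proved in the Appendix.

\section{Preliminaries}\label{s2}
After replacing $u(t)$ by $\nu^{-1}u(t/\nu)$ we may assume $\nu=1$. Let $H$ be the space of real, solenoidal, mean-free fields $u=\sum_{k\ne0}\hat u(k)e^{ik\cdot x}$ with $\|u\|^2:=\sum|\hat u(k)|^2<\infty$. Let $H^s$ be the corresponding Sobolev spaces, $H^\infty:=\bigcap H^s$ and $Q_n:=1-P_n$. We write $\Pi$ for the Leray projector and $\Pi_k$ for the orthoprojector onto $k^\perp$. The dot product is extended to $\mathbb C^3$ bilinearly.

With $A:=(-\Delta)^\beta$ and $B(u,w):=\Pi((u\cdot\nabla)w)$, equation \eqref{NS} becomes
\begin{equation}\label{NS1}
\Dt u+Au+B(u,u)=f .
\end{equation}
Its linearization along a field $v$ is
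\begin{equation}\label{lin}
\Dt w+Aw+L(v)w=0,\qquad L(v)w:=B(v,w)+B(w,v),
\end{equation}
and
\begin{equation}\label{Lhat}
\widehat{L(v)w}(k)=i\,\Pi_k\sum_{l+p=k}\big[(k\cdot\hat v(l))\,\hat w(p)+(k\cdot\hat w(p))\,\hat v(l)\big].
\end{equation}
For $\beta\ge1$ and smooth $v$, \eqref{lin} is a linear parabolic problem which is well posed in $H$. Its solutions depend smoothly on parameters entering $v$ linearly, and
\begin{equation}\label{energy}
\frac12\frac d{dt}\|w\|^2+\|A^{1/2}w\|^2\le\|\nabla v\|_{L^\infty}\|w\|^2 .
\end{equation}
If $v\in\mathcal F$, parabolic smoothing gives
\begin{equation}\label{smooth}
\|\Dt^jw(t)\|_{H^s}\le C_{j,s}\|w(t-1)\|\qquad\text{for all }j,s.
\end{equation}
Since $B$ is bilinear, for every solution $w$ of \eqref{lin} the fields
\begin{equation}\label{pair}
u_\pm:=v\pm w\quad\text{solve \eqref{NS1} with}\quad f:=\Dt v+Av+B(v,v)+B(w,w).
\end{equation}

\begin{definition}\label{DIM}
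An IM for \eqref{NS1} is a family $\mathcal M(t)$, $t\in\R$, of graphs of maps $P_nH\to Q_nH$, with $n$ and the Lipschitz constant independent of $t$, such that:

1) $u(t)\in\mathcal M(t)$ for every solution $u$ defined and bounded on $\R$;

2) the family is invariant for an equation which coincides with \eqref{NS1} on an absorbing set;

3) every solution of that equation converges exponentially to a solution lying on $\mathcal M(t)$.
\end{definition}

Our counterexample violates property 1), so it does not depend on how the equation is modified.

For $v\in H^\infty$ the operator $A+L(v)$ is sectorial with compact resolvent, uniformly for $v$ in bounded sets.

\begin{definition}\label{Dgap}
A field $v\in H^\infty$ has a gap at $N$ if for some $\theta\in\R$ the operator $A+L(v)$ has no eigenvalue with real part $\theta$ and exactly $N$ eigenvalues with smaller real part, counted with algebraic multiplicity.
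\end{definition}

By standard perturbation theory \cite{Kato}, this is an open condition, and the real spectral projector of rank $N$ depends continuously on $v$.

Finally, we recall the dissipative estimates for $\beta\ge3/2$, cf.\ \cite{GG}. The Sobolev and Leibniz inequalities give
\[
|(B(u,u),u)_{H^s}|\le C\|u\otimes u\|_{H^{s-1/2}}\|u\|_{H^{s+3/2}}\le C\|u\|_{H^1}\|u\|_{H^s}\|u\|_{H^{s+\beta}},\quad s\ge1.
\]
Together with the energy equality and the uniform Gronwall lemma, this yields by induction an absorbing ball in every $H^s$, whose radius depends only on $\sup_t\|f(t)\|_{H^s}$. In particular, for some $R$ the convex set
\[
\mathcal B:=\{u\in H:\ |\hat u(k)|\le R|k|^{-6}\ \text{for all }k\}
\]
is absorbing. Solutions bounded on $\R$ stay in $\mathcal B$ and are bounded in every $H^s$.

\section{Inertial manifolds for $\beta\ge3/2$}\label{s3}
We use the following result of Mallet-Paret and Sell \cite{MS}: \emph{for every $K\in\mathbb N$ there are infinitely many $n\in\mathbb N$ such that any two distinct points $k,l\in\Z^3$ with $|k|^2,|l|^2\in[n-K,n+K]$ satisfy $|k-l|>K$.} Put
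\[
\theta:=(n+\tfrac12)^\beta,\qquad \gamma_k:=\big||k|^{2\beta}-\theta\big|,\qquad \|z\|_\pm^2:=\sum_k\gamma_k^{\pm1}|\hat z(k)|^2 .
\]

\begin{lemma}\label{Lschur}
Let $\beta\ge3/2$. For infinitely many $n$ we have $\|L(v)z\|_-\le\frac12\|z\|_+$ for all $v\in\mathcal B$ and $z\in H^\beta$.
\end{lemma}
\begin{proof}
Since $|x^\beta-y^\beta|\ge x^{\beta-1}|x-y|$ for $x,y>0$, and $2\beta-2\ge1$,
\[
\eta_k^2:=|k|\gamma_k^{-1}\le\big||k|^2-n-\tfrac12\big|^{-1}\le2 .
\]
By \eqref{Lhat}, it suffices to bound the $\ell^2$-norm of the matrix with zero diagonal and entries $T_{kl}:=2R|k|\,|k-l|^{-6}(\gamma_k\gamma_l)^{-1/2}$. As $|k|\le2|l|\,|k-l|$, we have
\[
T_{kl}\le2\sqrt2\,R\,|k-l|^{-11/2}\eta_k\eta_l.
\]
Take $n$ as in the result just quoted. Then either $|k-l|>K$ or $\min(\eta_k,\eta_l)\le K^{-1/2}$. In both cases $T_{kl}\le6RK^{-1/2}|k-l|^{-5}$. By the Schur test the norm is at most $CRK^{-1/2}$, which is less than $1/2$ for large $K$.
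\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(a)}]
All the equilibria $v$ lie in one set $\mathcal B$. Suppose $(A+L(\sigma v))z=\lambda z$ with $\Re\lambda=\theta$ and $\sigma\in[0,1]$. Then $\|z\|_+\le\|L(\sigma v)z\|_-\le\frac12\|z\|_+$, so $z=0$. Hence the number of eigenvalues to the left of $\theta$ does not depend on $\sigma$ and equals $N:=\dim P_nH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(a)}]
We apply the Perron method in exponentially weighted $L^2$ spaces, as in \cite{Mik,Zel,CKZ,Kos}.

Following \cite{Kos}, define $W:H\to\mathcal B$ by retracting each coefficient $\hat u(k)$ radially onto the ball of radius $R|k|^{-6}$. Put $F(u):=B(Wu,Wu)$. The map $F$ is bounded in $H$ and Lipschitz from $H$ to $H^{-1}$. Therefore the equation
\begin{equation}\label{prep}
\Dt u+Au+F(u)=f
\end{equation}
is globally well posed, and it coincides with \eqref{NS1} on $\mathcal B$. We have
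\[
F(u_1)-F(u_2)=L\big(\tfrac12(Wu_1+Wu_2)\big)(Wu_1-Wu_2),
\]
and the retractions are $1$-Lipschitz. So Lemma \ref{Lschur} gives
\begin{equation}\label{Lip}
\|F(u_1)-F(u_2)\|_-\le\tfrac12\|u_1-u_2\|_+ .
\end{equation}

For an interval $J$ let $X_\pm(J)$ be the space with norm $(\int_Je^{2\theta t}\|u(t)\|_\pm^2dt)^{1/2}$. After multiplication by $e^{\theta t}$, the $k$-th component of $\Dt z+Az=h$ takes the form $y'\pm\gamma_ky=g$. On $\R$ this equation has a unique $L^2$ solution. The Plancherel theorem and the variation of constants formula give
\[
\|y\|_{L^2}\le\gamma_k^{-1}\|g\|_{L^2},\qquad \|y\|_{L^\infty}\le(2\gamma_k)^{-1/2}\|g\|_{L^2}.
\]
Thus the solution operator $\mathcal G$ satisfies
\begin{equation}\label{G}
\|\mathcal Gh\|_{X_+}\le\|h\|_{X_-},\qquad \sup_te^{\theta t}\|\mathcal Gh(t)\|\le2^{-1/2}\|h\|_{X_-}.
\end{equation}
Extending $h$ by zero, we get the same bounds on $J=(-\infty,\tau]$ for the problem with the condition $P_nz(\tau)=0$.

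The solutions of \eqref{prep} in $X_+(J)$ with $P_nu(\tau)=p$ are the fixed points of
\[
u\mapsto e^{-(t-\tau)A}p+\mathcal G(f-F(u)).
\]
By \eqref{Lip} and \eqref{G}, this map is a contraction with constant $1/2$. Its first term has norm $2^{-1/2}e^{\theta\tau}\|p\|$. Hence two fixed points satisfy $\|u_1-u_2\|_{X_+}\le\sqrt2e^{\theta\tau}\|p_1-p_2\|$, and \eqref{G} gives $\|Q_n(u_1-u_2)(\tau)\|\le\frac12\|p_1-p_2\|$. So the set $\mathcal M(\tau)$ of values $u(\tau)$ of these solutions is a graph with Lipschitz constant at most $1/2$. Properties 1) and 2) follow from this description.

Let now $u$ solve \eqref{prep} on $[\tau,\infty)$. Let $\chi$ be smooth, with $\chi=0$ for $t\le\tau$ and $\chi=1$ for $t\ge\tau+1$. The field $\chi u+z$ solves \eqref{prep} on $\R$ if
\[
\Dt z+Az=(1-\chi)f+\chi F(u)-F(\chi u+z)-\chi'u .
\]
For $z=0$ the right-hand side is bounded in $H$ and vanishes for $t\ge\tau+1$, so it belongs to $X_-(\R)$. The contraction principle gives a solution $z\in X_+(\R)$. Then $\chi u+z$ lies on $\mathcal M(t)$, and $\|z(t)\|\le Ce^{-\theta t}$ by \eqref{G}. This is property 3).
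\end{proof}

\section{Non-existence of inertial manifolds for $\beta<3/2$}\label{s4}
Throughout this section $1\le\beta<3/2$. For each $n\ge1$ we fix non-zero vectors $k_n,m_n\in\Z^3$ with
\begin{equation}\label{km}
k_n\cdot m_n=0,\qquad |k_n|^2\le n,\qquad |k_n|^2+|m_n|^2>n+1 .
\end{equation}
We take $k_1=(1,0,0)$ and $m_1=(0,0,2)$, and for $n\ge2$ we choose a pair with the smallest $|m_n|$. Apply Theorem \ref{T3} with $x=n$, and replace $m$ by its least positive multiple satisfying the last condition in \eqref{km}. This shows that
\begin{equation}\label{small}
|m_n|=n^{o(1)},\qquad |k_n|^2/n\to1\qquad(n\to\infty).
\end{equation}
While $n$ is fixed we write $k,m$ for $k_n,m_n$ and put $e:=k\times m/|k\times m|$.

\subsection{Resonant shear flows}
Let
\[
d_j:=(|k|^2+j^2|m|^2)^\beta-|k|^{2\beta},\qquad V_n:=\frac{d_1}{|k|^2}\,k\cos(m\cdot x),\qquad \xi_n:=e\cos(k\cdot x).
\]
By convexity, $d_j\ge4d_1$ for $j\ge2$. By \eqref{small}, $d_1\le n^{\beta-1+o(1)}$, so for every $s$
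\begin{equation}\label{Vn}
\|V_n\|_{C^s}\le n^{\beta-3/2+o(1)}\to0 .
\end{equation}
This is the only place where the assumption $\beta<3/2$ is used.

Let $X\subset H$ be the closed real subspace of fields
\[
e\,\Re\Big[e^{ik\cdot x}\Big(a_0+\sqrt2\sum_{j\ge1}(-i)^ja_j\cos(jm\cdot x)\Big)\Big],\qquad (a_j)\in\ell^2(\R).
\]
For $w\in X$ we have $L(V_n)w=(V_n\cdot\nabla)w$. So $X$ is invariant for \eqref{lin} with $v=\sigma(t)V_n$. After removing the factor $e^{-|k|^{2\beta}t}$ and putting $\kappa:=\sigma d_1$, the equation on $X$ reads
\begin{equation}\label{chain}
\begin{gathered}
a_0'=-\tfrac{\kappa}{\sqrt2}a_1,\qquad a_1'=-d_1a_1+\tfrac{\kappa}{\sqrt2}a_0-\tfrac\kappa2a_2,\\
a_j'=-d_ja_j+\tfrac\kappa2(a_{j-1}-a_{j+1}),\quad j\ge2 .
\end{gathered}
\end{equation}
Write $(a_0,a_1)=r(\cos\alpha,\sin\alpha)$ and $\rho^2:=\sum_{j\ge2}a_j^2$.

\begin{lemma}\label{Lcone}
Let $0\le\sigma(t)\le1$. Then $(r^2-25\rho^2)'>0$ whenever $r=5\rho>0$, and the cone $\{r>5\rho\}$ is forward invariant. In this cone $|\alpha'|\le2d_1$, and $\alpha'\ge d_1/10$ whenever $\sigma=1$.
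\end{lemma}
\begin{proof}
From \eqref{chain},
\[
\frac{(r^2)'}{2d_1}\ge-r^2-\frac{r\rho}2,\qquad \frac{(\rho^2)'}{2d_1}\le-4\rho^2+\frac{r\rho}2 .
\]
At $r=5\rho$ this gives $(r^2-25\rho^2)'\ge20d_1\rho^2$. The first inequality also shows that $r$ cannot reach zero while $r\ge5\rho$. So the cone is invariant. Finally,
\[
\frac{\alpha'}{d_1}=\frac\sigma{\sqrt2}-\sin\alpha\cos\alpha-\frac{\sigma a_2\cos\alpha}{2r},
\]
and $\frac1{\sqrt2}-\frac12-\frac1{10}>\frac1{10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(b)}]
Let $n$ be the $N$-th eigenvalue of $-\Delta$ in $H$, counted with multiplicity. The field $\sigma V_n$ is an equilibrium for the force $\sigma|m_n|^{2\beta}V_n$. By \eqref{small} and \eqref{Vn}, these forces tend to zero in $C^\infty$ as $N\to\infty$, uniformly in $\sigma\in[0,1]$. It remains to show that $\sigma V_n$ has no gap at $N$ for some $\sigma\in[0,1]$.

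Assume the contrary, and let $E_\sigma$ be the corresponding spectral projectors. They depend continuously on $\sigma$, and $E_0=P_n$. The complexification of $X$ is invariant under the resolvent of $A+L(\sigma V_n)$. Indeed, this holds far to the left of the spectrum, and the resolvent set is connected. Hence $E_\sigma X\subset X$. The rank of $E_\sigma$ on $X$ is constant, and it equals $1$ at $\sigma=0$ by \eqref{km}.

Thus $E_\sigma X$ is a real eigenline which depends continuously on $\sigma$. Along the corresponding solution of \eqref{chain}, the ratio $\rho:r$ and the angle $\alpha$ are constant. By Lemma \ref{Lcone}, this line cannot lie on the boundary of the cone. It lies inside the cone for $\sigma=0$, hence also for $\sigma=1$. But there $\alpha'>0$, a contradiction.
\end{proof}

\subsection{Passing from one shell to the next}
We first empty all the modes with $|l|^2\le n+1$.

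\begin{lemma}\label{Lup}
There are $T>0$ and $\sigma\in C_0^\infty(0,T)$, with the derivatives of $\sigma$ bounded independently of $n$, such that the following holds. The solution of \eqref{lin} with $v=\sigma V_n$ and $w(0)=\xi_n$ satisfies $w(T)=e\varphi$, where
\[
\{\pm k\pm m\}\subset\spec\varphi\subset\{\pm k+jm:\ j\ne0\}.
\]
\end{lemma}
\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ for $t\le1/2$ and $\chi=1$ for $t\ge1$. For $T\ge2$ put $\sigma(t):=\chi(t)\chi(T-t)$. The solution starts with $\rho=\alpha=0$, so it stays in the cone, and
\[
\alpha(T)\ge d_1\Big(\frac{T-2}{10}-4\Big).
\]
The final angle depends continuously on $T$ and tends to infinity. So it belongs to $\pi/2+\pi\Z$ for some $T$. For this $T$ we have $a_0(T)=0$ and $a_1(T)\ne0$.
\end{proof}

Next we perturb this state so that all the low modes become controllable from it.

\begin{lemma}\label{Lcontrol}
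There are fields $v\in C_0^\infty((0,1);H^\infty)$, arbitrarily small in any given norm $C^s([0,1]\times\T^3)$, for which \eqref{lin} takes $e\varphi$ at time $0$ to a state $w_*\in Q_{n+1}H$ at time $1$ such that the linear map
\[
\Lambda:\ C_0^\infty((0,1);H^\infty)\to P_{n+1}H,\qquad \Lambda g:=-P_{n+1}\int_0^1e^{-(1-t)A}L(g(t))e^{-tA}w_*\,dt,
\]
is surjective.
\end{lemma}
\begin{proof}
\emph{Step 1: construction of $w_*$.} Put $q:=M\,k\times m$ with $M\in\mathbb N$, and $S:=\{q\pm k\pm m\}$. For a fixed choice of signs, the vectors $q\pm k\pm m$ span different lines for different $M$. So we can take $M$ so large that $|q|>2\sqrt{n+1}$, that $|q|>|k+m|$, and that no vector of $S$ is parallel to a non-zero lattice vector of length at most $\sqrt{n+1}$.

Let $h_1,h_2$ be a basis of the plane spanned by $k$ and $m$. Let $0\le\zeta\in C_0^\infty(0,1)$, $\zeta\not\equiv0$, and put
\[
v:=\eb\,\zeta(t)\big(he^{iq\cdot x}+\bar he^{-iq\cdot x}\big),\qquad h:=h_1+ih_2 .
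\]
By \eqref{Lhat}, the Fourier support of the solution stays in
\[
\Gamma:=\{\pm k+jm+j'q:\ j,j'\in\Z,\ j\ne0\}.
\]
Hence $w_*\in Q_{n+1}H$ by \eqref{km}. For $p=q+p_0\in S$, the Duhamel formula gives
\[
\hat w_*(p)=-i\eb c\,\hat\varphi(p_0)\,\Pi_p\big[(h\cdot p_0)e+|q|h\big]+O(\eb^2),\qquad c>0 .
\]
The real linear map $y\mapsto\Pi_p[(y\cdot p_0)e+|q|y]$ is injective on the plane of $k$ and $m$. Indeed, the equality $(y\cdot p_0)e+|q|y=\mu(p_0+|q|e)$ implies $y=\mu p_0/|q|$ and $\mu(|p_0|^2-|q|^2)=0$, so $y=0$. Therefore, for all small $\eb>0$ and all $p\in S$, the real and imaginary parts of $\hat w_*(p)$ span $p^\perp$. By the choice of $M$,
\begin{equation}\label{nondeg}
l\cdot\hat w_*(p)\ne0\qquad\text{for } p\in S,\ l\in\Z^3,\ 0<|l|^2\le n+1 .
\end{equation}

\emph{Step 2: surjectivity.} Suppose that $e^A\psi$ is orthogonal to the range of $\Lambda$, where $0\ne\psi\in P_{n+1}H$. Integration by parts gives $(L(g)z,\psi)=-(g,(\nabla\psi+\nabla\psi^T)z)$. So the Leray projection of $(\nabla e^{tA}\psi+(\nabla e^{tA}\psi)^T)e^{-tA}w_*$ vanishes for $0<t<1$. In Fourier variables, for every $\omega\in\Z^3\setminus\{0\}$,
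\begin{equation}\label{dual}
\sum_{l+p=\omega}e^{(|l|^{2\beta}-|p|^{2\beta})t}\,\Pi_\omega\big[(\hat\psi(l)\cdot\hat w_*(p))\,l+(l\cdot\hat w_*(p))\,\hat\psi(l)\big]=0 .
\end{equation}
This sum is finite.

Choose $l\in\spec\psi$ of maximal length. Since $\psi$ is real, we may assume $l\cdot q\ge0$. Choose $p\in S$ maximizing $l\cdot p$. Then $l\cdot p\ge0$, and so $\omega:=l+p\ne0$.

We claim that no other term of \eqref{dual} has the same exponent as the term $(l,p)$. Let $l'+p'=\omega$ with $l'\in\spec\psi$ and $p'\in\Gamma$. Then $|p'-p|=|l'-l|<|q|$, so $p'=q\pm k+jm$ with $j\ne0$. Hence $|p'|\ge|p|$, with equality only if $p'\in S$. Also $|l'|\le|l|$. Equality of the exponents therefore forces $p'\in S$ and $|l'|=|l|$. But then
\[
l\cdot l'=|l|^2+l\cdot(p-p')\ge|l|^2,
\]
so $l'=l$. This proves the claim.

Consequently the term $(l,p)$ vanishes. With $a:=\hat w_*(p)$ and $b:=\hat\psi(l)\ne0$, this means that
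\begin{equation}\label{alg}
(b\cdot a)\,l+(l\cdot a)\,b=\mu\,(l+p)
\end{equation}
for some $\mu\in\mathbb C$. Here $a\cdot p=b\cdot l=0$, and $l\cdot a\ne0$ by \eqref{nondeg}. Taking the dot product of \eqref{alg} with $a$ gives $\mu=2\,b\cdot a$. Taking it with $l$ then gives $(b\cdot a)(|l|^2+2\,l\cdot p)=0$. As $l\cdot p\ge0$, we get $b\cdot a=\mu=0$. Now \eqref{alg} yields $b=0$, a contradiction.
\end{proof}

\begin{proposition}\label{Pstep}
For every $n$ there are $T_n\ge1$ and $\delta_n>0$ with the following property. For each $z\in H$ with $\|z\|\le\delta_n$ there is $v\in C_0^\infty((0,T_n);H^\infty)$ such that the solution of \eqref{lin} with $w(0)=\xi_n+z$ satisfies
\[
P_{n+1}w(T_n)=\delta_n\xi_{n+1}.
\]
For every $s$, the norms $\|v\|_{C^s([0,T_n]\times\T^3)}$ tend to zero as $n\to\infty$, uniformly in $z$.
\end{proposition}
\begin{proof}
In Lemma \ref{Lcontrol} take a field with $C^n$-norm at most $1/n$. Choose $g_1,\dots,g_D$ such that the vectors $\Lambda g_i$ form a basis of $P_{n+1}H$. For $c\in\R^D$, let $v_c$ consist of three consecutive pieces: the field of Lemma \ref{Lup}, the field of Lemma \ref{Lcontrol}, and $\sum c_ig_i$. Put $T_n:=T+2$.

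The map
\[
\Phi(c,z):=P_{n+1}w(T_n),\qquad w(0)=\xi_n+z,
\]
is smooth on $\R^D\times H$. We have $\Phi(0,0)=P_{n+1}e^{-A}w_*=0$ and $\partial_{c_i}\Phi(0,0)=\Lambda g_i$. By the implicit function theorem, the equation $\Phi(c,z)=y$ has a solution $c(z,y)$ for small $z\in H$ and $y\in P_{n+1}H$, and $c(z,y)\to0$ as $(z,y)\to0$.

Take $y=\delta_n\xi_{n+1}$, with $\delta_n$ so small that the third piece has $C^n$-norm at most $1/n$ whenever $\|z\|\le\delta_n$. The first piece tends to zero by \eqref{Vn}.
\end{proof}

\subsection{Construction of the merging solutions}
To keep $w$ bounded in the past we use a neutral mode of a Kolmogorov flow, as in Meshalkin and Sinai \cite{MeS}.

\begin{lemma}\label{Lpast}
There is $U>0$ such that, for $v_0:=(U\cos2x_2,0,0)$, the equation $Aw_0+L(v_0)w_0=0$ has a smooth solution
\[
w_0=(-\partial_2\Psi,\partial_1\Psi,0),\qquad \Psi=\Re\sum_{j\in\Z}c_je^{i(x_1+2jx_2)},\qquad c_0\ne0 .
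\]
\end{lemma}
\begin{proof}
In terms of vorticity, the equation is $A\Delta\Psi+U\cos(2x_2)\,\partial_1(\Delta+4)\Psi=0$. Put $K_j:=1+4j^2$ and $\mu_j:=K_j^{\beta+1}/(K_j-4)$. Then $\mu_0=-1/3$, and $\mu_j>K_j$ for $j\ge1$. Substituting $(K_j-4)c_j=(-i)^{|j|}y_{|j|}$ with $y_0=1$, we obtain
\[
Uy_1=\frac13,\qquad \mu_jy_j+\frac U2(y_{j+1}-y_{j-1})=0,\quad j\ge1 .
\]
The operator in the equations with $j\ge1$ is a positive diagonal operator plus a bounded skew-symmetric one. So these equations have a unique real solution in $\ell^2$. It depends continuously on $U$, decays faster than any power of $j$ by iteration, and satisfies
\[
\sum_{j\ge1}\mu_jy_j^2=\frac U2y_1,\qquad y_2=1-\frac{2\mu_1y_1}U .
\]
If $Uy_1<1/3$ for all $U>0$, then $y_1$ is bounded and $\mu_2y_2^2<1/6$. On the other hand $y_2\to1$ as $U\to\infty$, which is impossible. Since $Uy_1=0$ at $U=0$, we have $Uy_1=1/3$ for some $U>0$.
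\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(b)}]
For $t\le0$ let $v=v_0$ and $w=w_0$. On a short interval $[0,s_1]$ we switch $v$ off smoothly, keeping it a multiple of $v_0$ with a factor in $[0,1]$. The solution $w$ keeps the form given in Lemma \ref{Lpast}. The time derivative of $c_0$ is bounded independently of $s_1\le1$, so $c_0(s_1)\ne0$ if $s_1$ is small. After a translation in $x_1$, which does not change $v$, the following holds for $n=1$:
\begin{equation}\label{ind}
P_nw(s_n)=b_n\xi_n,\qquad b_n\in\R\setminus\{0\}.
\end{equation}

Assume that $v$ has been constructed up to a time $s_n$ at which \eqref{ind} holds. Put $v=0$ on $[s_n,s_n+\tau_n]$. Since $|k_n|^2\le n$,
\[
w(s_n+\tau_n)=b_ne^{-|k_n|^{2\beta}\tau_n}(\xi_n+z),\qquad \|z\|\le C_ne^{-((n+1)^\beta-n^\beta)\tau_n},
\]
where $C_n$ does not depend on $\tau_n$. Choose $\tau_n\ge T_n$ so large that $\|z\|\le\delta_n$. On the next interval, of length $T_n$, use the field of Proposition \ref{Pstep}. By linearity, \eqref{ind} then holds for $n+1$ with $s_{n+1}:=s_n+\tau_n+T_n$.

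This defines $v\in\mathcal F$, which tends to zero with all derivatives as $t\to+\infty$. Since $w(s_n)\ne0$ and $s_n\to\infty$, forward uniqueness shows that $w$ never vanishes.

On the interval $[s_n,s_n+\tau_n]$, the field $w$ has no modes with $|l|<|k_n|$, so $(\log\|w\|)'\le-|k_n|^{2\beta}$. At all times $(\log\|w\|)'\le C$, by \eqref{energy}. As $\tau_j\ge T_j$, the intervals $[s_j,s_j+\tau_j]$ cover at least half of $[s_n,t]$ for every $t\ge s_n$. Therefore
\[
\limsup_{t\to+\infty}\frac1t\log\|w(t)\|\le C-\frac12\inf_{j\ge n}|k_j|^{2\beta}\qquad\text{for every }n .
\]
The right-hand side tends to $-\infty$ by \eqref{small}. In particular $w$ is bounded on $\R$. By \eqref{smooth}, $w\in\mathcal F$ and $w$ tends to zero with all derivatives.

Define $u_\pm$ and $f$ by \eqref{pair}. Then $f$ has the stated properties, and $u_+-u_-=2w$ satisfies \eqref{super}. Finally, $P_nw(s_j)=0$ as soon as $|k_j|^2>n$. So the two points $u_\pm(s_j)$ do not lie on any graph over $P_nH$.
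\end{proof}

\section{Concluding remarks}\label{s5}

\subsection{Other finite-dimensional reductions}
The counterexample is not tied to spectral projectors. The unit vectors $w(s_j)/\|w(s_j)\|$ tend weakly to zero. Hence no bounded linear map of finite rank has a Lipschitz inverse on the values $u(t)$ of bounded solutions, uniformly in $t$.

Nor can these solutions be described by an ODE with uniformly Lipschitz right-hand side through uniformly bi-Lipschitz, possibly nonlinear, changes of variables. The Gronwall inequality would then give $\|u_+(t)-u_-(t)\|\ge ce^{-Ct}$, contrary to \eqref{super}.

\subsection{Sparse shells and cone conditions}
By Theorem \ref{T3}, for large $x$ the shell $\big||l|^2-x\big|\le x^\eb$ contains two lattice points $k$ and $k+m$ at distance at most $x^{\eb/2}$. Thus the three-dimensional analogue of the annulus lemma of \cite{Guo} fails for every positive exponent. The question of \cite{GI} about points at a \emph{fixed} distance is not settled by this.

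The strong cone condition, on which the spatial averaging method is based (see \cite{Zel}), implies a gap at every equilibrium. By Theorem \ref{T2}(b), for $\beta<3/2$ it cannot hold with a dimension determined only by the size of the force. In particular, the approach proposed in \cite{LS} for $\beta=5/4$ cannot succeed.

\subsection{A single steady force}
The force in Theorem \ref{T1}(b) depends on time, and the force in Theorem \ref{T2}(b) depends on $N$. We do not know whether, for $5/4\le\beta<3/2$, some individual steady force admits no IM of any dimension. Our results show that a proof of existence in this range would have to use the autonomy of the equation, and could not give a normally hyperbolic manifold with a dimension common to all forces of a given size.

\section*{Appendix. Orthogonal lattice vectors}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}
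We prove Theorem \ref{T3}. The first lemma adapts Dirichlet's proof of the three squares theorem. The second adapts Linnik's large sieve argument for the least quadratic non-residue. We use three classical facts.

(F1) A positive definite symmetric integer $3\times3$ matrix of determinant $1$ has the form $M^TM$ with $M\in GL_3(\Z)$, see \cite[Ch.~1]{Nat}.

(F2) For large $h$, every interval of length $h$ contains at least $ch/\log h$ integers $a\equiv1\pmod4$ with no prime factor $\le h^{1/10}$, where $c>0$ is absolute. This is the lower bound of the linear sieve, see \cite[Ch.~9]{Nat}.

(F3) The large sieve inequality, see \cite[Ch.~7]{IK}:
\[
\sum_{d\le Q}\ \sum_{\chi\bmod d\ \text{primitive}}\Big|\sum_{b\le Y}c_b\chi(b)\Big|^2\le(Q^2+Y)\sum_{b\le Y}|c_b|^2 .
\]

\begin{lemma}\label{LA1}
Let $a$ and $\ell$ be coprime positive integers such that $-\ell$ is a square modulo $a$ and $-a$ is a square modulo $\ell$. Then there are orthogonal $k,m\in\Z^3$ with $|k|^2=a$ and $|m|^2=\ell$.
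\end{lemma}
\begin{proof}
Choose integers $b_1,b_2$ with $\ell b_1^2\equiv-1\pmod a$ and $ab_2^2\equiv-1\pmod\ell$. Then $c:=(1+\ell b_1^2+ab_2^2)/(a\ell)$ is an integer. The matrix
\[
\begin{pmatrix}a&0&b_1\\0&\ell&b_2\\b_1&b_2&c\end{pmatrix}
\]
has leading minors $a$, $a\ell$ and $1$. By (F1) it equals $M^TM$. Take for $k$ and $m$ the first two columns of $M$.
\end{proof}

\begin{lemma}\label{LA2}
Let $0<\eb<1$ and let $x$ be large. There are an integer $a\in(x-x^\eb,x]$ and a prime $\ell\le x^{\eb/10}$ such that $a\equiv\ell\equiv1\pmod4$ and $\big(\frac{-\ell}p\big)=1$ for every prime $p\mid a$.
\end{lemma}
\begin{proof}
Put $h:=x^\eb$, $y:=h^{1/10}$, $r:=\lceil10/\eb\rceil$ and $s:=2r$, so that $y^s\ge x^2$. Implied constants depend only on $\eb$. Let $\mathcal P$ be the set of primes $\ell\le y$ with $\ell\equiv1\pmod 4$. Its cardinality satisfies $P\gg y/\log x$.

For odd squarefree $d$ put
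\[
S_d:=\sum_{\ell\in\mathcal P}\Big(\frac\ell d\Big).
\]
Call such a $d$ \emph{bad} if $1<d\le x$ and $|S_d|\ge2^{-r}P$. The Jacobi symbol $\big(\frac\cdot d\big)$ is a primitive character modulo $d$. Moreover,
\[
S_d^s=\sum_{b\le y^s}c_b\Big(\frac bd\Big),\qquad 0\le c_b\le s!,\qquad \sum_bc_b=P^s ,
\]
with $c_b$ independent of $d$. By (F3), the number $D$ of bad moduli satisfies $D\,(2^{-r}P)^{2s}\le2y^s\,s!\,P^s$. Hence $D\ll(\log x)^s$.

By (F2), there are $\gg h/\log x$ integers $a\equiv1\pmod4$ in $(x-h,x]$ all of whose prime factors exceed $y$. Every divisor $d>1$ of such an integer exceeds $y$. So at most $D(h/y+1)=o(h/\log x)$ of these integers have a bad divisor. Fix one, $a$, which has none. It has at most $r$ prime factors, and it is coprime to every $\ell\in\mathcal P$. Therefore
\[
\sum_{\ell\in\mathcal P}\prod_{p\mid a}\Big(1+\Big(\frac{-\ell}p\Big)\Big)=\sum_{\substack{d\mid a\\ d\text{ squarefree}}}\Big(\frac{-1}d\Big)S_d\ge P-(2^r-1)2^{-r}P>0 .
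\]
So for some $\ell\in\mathcal P$ all the factors in the product are non-zero, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $\eb<1$. Take $a$ and $\ell$ from Lemma \ref{LA2}. Since $a$ is odd, Hensel's lemma and the Chinese remainder theorem show that $-\ell$ is a square modulo $a$. Since $a\equiv\ell\equiv1\pmod4$, quadratic reciprocity gives
\[
\Big(\frac{-a}\ell\Big)=\Big(\frac a\ell\Big)=\Big(\frac\ell a\Big)=\Big(\frac{-\ell}a\Big)=1 .
\]
As $\ell$ is prime, $-a$ is a square modulo $\ell$. Lemma \ref{LA1} now provides the vectors $k$ and $m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CKZ} V. Chepyzhov, A. Kostianko, S. Zelik, \emph{Inertial manifolds for the hyperbolic relaxation of semilinear parabolic equations}, Discrete Contin. Dyn. Syst. Ser. B 24 (2019), 1115--1142.
\bibitem{EKZ} A. Eden, V. Kalantarov, S. Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys 68 (2013), 199--226.
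\bibitem{FST} C. Foias, G. Sell, R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988), 309--353.
\bibitem{GG} C. Gal, Y. Guo, \emph{Inertial manifolds for the hyperviscous Navier--Stokes equations}, J. Differential Equations 265 (2018), 4335--4374.
\bibitem{Guo} Y. Guo, \emph{Inertial manifolds for the two-dimensional hyperviscous Navier--Stokes equations}, Indiana Univ. Math. J. 75 (2026), 157--180.
\bibitem{GI} Y. Guo, M. Ilyin, \emph{Sparse distribution of lattice points in annular regions}, arXiv:2309.10971.
\bibitem{IKX} B. Ingimarson, I. Kukavica, Q. Xu, \emph{Inertial manifolds for higher-order equations on the circle and the Navier--Stokes equations on the sphere}, arXiv:2612.41580.
\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1976.
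\bibitem{Kos} A. Kostianko, \emph{Inertial manifolds for the 3D modified-Leray-$\alpha$ model with periodic boundary conditions}, J. Dynam. Differential Equations 30 (2018), 1--24.
\bibitem{KLSZ} A. Kostianko, X. Li, C. Sun, S. Zelik, \emph{Inertial manifolds via spatial averaging revisited}, SIAM J. Math. Anal. 54 (2022), 268--305.
\bibitem{LS} X. Li, C. Sun, \emph{Inertial manifolds for the incompressible Navier--Stokes equations}, arXiv:1910.05939.
\bibitem{Lio} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{MS} J. Mallet-Paret, G. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. 1 (1988), 805--866.
\bibitem{MSS} J. Mallet-Paret, G. Sell, Z. Shao, \emph{Obstructions to the existence of normally hyperbolic inertial manifolds}, Indiana Univ. Math. J. 42 (1993), 1027--1055.
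\bibitem{MeS} L. Meshalkin, Ya. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961), 1700--1705.
\bibitem{Mik} M. Miklav\v ci\v c, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations 3 (1991), 437--456.
\bibitem{Nat} M. Nathanson, \emph{Additive Number Theory: The Classical Bases}, Springer, 1996.
\bibitem{Rom} A. Romanov, \emph{Three counterexamples in the theory of inertial manifolds}, Math. Notes 68 (2000), 378--385.
\bibitem{Row} K. Rowan, \emph{Superexponential dissipation enhancement on $\T^d$}, arXiv:2509.02081.
\bibitem{WZM} R.-N. Wang, J.-C. Zhao, A. Miranville, \emph{Hyperdissipative Navier--Stokes equations driven by time-dependent forces: invariant manifolds}, SIAM J. Appl. Dyn. Syst. 22 (2023).
\bibitem{Zel} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative PDEs}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1245--1327.
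\end{thebibliography}
\end{document}
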